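\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\G{{\mathcal G}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Fix{{\rm Fix}}
\def\Alt{{\rm Alt}}

\title[Subgroups of non-spherical Pride groups]
{The Tits alternative for subgroups of non-spherical Pride groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kopteva and Williams proved that a non-spherical Pride group on at
least four vertices contains a non-abelian free subgroup, with one
exception. We establish an alternative for every subgroup of every
non-spherical Pride group. A subgroup with no non-abelian free
subgroup is conjugate into an edge group, is virtually $\Z$ or $\Z^2$,
or is built from subgroups of vertex groups in one of two explicit
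ways. We deduce this from a Tits alternative for groups acting on
${\rm CAT}(0)$ triangle complexes with rational angles, in which
nothing is assumed about stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

A Pride group is obtained from a free product by imposing relations,
each of which involves only two of the factors \cite{Pri92}. Artin
groups, Coxeter groups and graph products all arise in this way.
Pride's non-sphericity condition is a form of non-positive curvature,
so one expects the dichotomy that Tits found for finitely generated
linear groups \cite{Tit72}. We say that a group satisfies the
{\it Tits alternative} if it is virtually soluble or has a non-abelian
free subgroup.

For general non-spherical Pride groups the known results concern the
whole group. Kopteva and Williams \cite{KW08} showed that on four or
more vertices there is a non-abelian free subgroup unless the group is
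$D_\infty\times D_\infty$. The case of three vertices was treated by
Howie and Kopteva \cite{HK06} and by Cuno and Lehnert \cite{CL15}.
Our main result deals with all subgroups, for any number of vertices
and arbitrary vertex groups.

\begin{theorem}\label{thm}
Let $H$ be a subgroup of a non-spherical Pride group. Then either $H$
contains a non-abelian free subgroup that meets every conjugate of
every vertex group and edge group trivially, or one of the following
holds:
\begin{itemize}
\item[(a)] $H$ is conjugate into a vertex group or an edge group;
\item[(b)] $H$ is virtually $\Z$ or virtually $\Z^2$;
\item[(c)] a subgroup of index at most $2$ in $H$ is an ascending HNN
extension of a subgroup that is conjugate into a vertex group;
\item[(d)] $H$ is the union of an ascending sequence of subgroups,
each of which is conjugate into a vertex group.
\end{itemize}
\end{theorem}

It follows that if all subgroups of the vertex and edge groups satisfy
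the Tits alternative, then so do all finitely generated subgroups of
the Pride group. If the vertex groups are also virtually soluble, then
all subgroups do. In Section~\ref{appl} we prove this, show that
neither (c) nor (d) can be omitted, and recover the theorem of
\cite{KW08} in a stronger form.

Theorem~\ref{thm} is derived from a result on group actions.

\begin{theorem}\label{geom}
Let $H$ be any group acting on a rational ${\rm CAT}(0)$ triangle
complex~$X$. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] $H$ contains a free group $F$ of rank two whose orbit maps
$F\to X$ are quasi-isometric embeddings;
\item[(2)] $H$ has a normal subgroup $K$ such that every finitely
generated subgroup of $K$ fixes a point of $X$, and $H/K$ is virtually
$\Z^k$ for some $k\in\{0,1,2\}$.
\end{itemize}
\end{theorem}

Here are the definitions. Let $\G$ be a finite simplicial graph with
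vertex set $I$. To each $i\in I$ assign a non-trivial {\it vertex
group} $G_i$, and to each edge $\{i,j\}$ a non-empty set $R_{ij}$ of
cyclically reduced words of length at least $2$ in $G_i*G_j$. The
{\it Pride group} $G$ is the quotient of $*_{i\in I}G_i$ by the normal
closure of all the $R_{ij}$. The {\it edge group} $G_{ij}$ is the
quotient of $G_i*G_j$ by the normal closure of $R_{ij}$. Unlike
\cite{KW08}, we do not require the $G_i$ to be finitely presented or
the $R_{ij}$ to be finite. We also omit edges that carry no relators,
which does not change~$G$.

Let $m_{ij}$ be the least free product length of a non-trivial element
in the kernel of $G_i*G_j\to G_{ij}$, and put $m_{ij}=\infty$ if $i$
and $j$ are not adjacent. Thus $2\pi/m_{ij}$ is the Gersten--Stallings
angle \cite{Sta91}. The group $G$ is {\it non-spherical} if, for all
distinct $i,j,k\in I$,
$$
m_{ij}\geq4\qquad\text{and}\qquad
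\frac1{m_{ij}}+\frac1{m_{jk}}+\frac1{m_{ik}}\leq\frac12 .
$$

A {\it triangle complex} is a piecewise Euclidean simplicial complex
of dimension at most $2$ with finitely many isometry types of
simplices. It need not be locally finite. It is {\it rational} if all
angles of its triangles are rational multiples of $\pi$. Groups act by
simplicial isometries. Examples include the two-dimensional discrete
Euclidean buildings.

The closest result to Theorem~\ref{geom} is the Tits alternative of
Osajda and Przytycki \cite{OP22}. They allow more general metrics, but
require a bound on the orders of cell stabilizers. For a Pride group
this fails as soon as one edge group is infinite. Without such a
bound, Martin \cite{Mar24} proved the alternative for subgroups of
two-dimensional Artin groups, using the structure of their edge
groups. Antol\'{\i}n and Minasyan \cite{AM15} treated graph products,
and Le Bars, L\'ecureux and Schillewaert \cite{LLS} used random walks
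to treat actions on buildings of type $\tilde A_2$. Norin, Osajda and
Przytycki \cite{NOP22} showed that a finitely generated group of
elliptic isometries of a rational ${\rm CAT}(0)$ triangle complex has a
fixed point; Theorem~\ref{geom} contains this statement. We have not
been able to remove rationality from Theorem~\ref{geom}. It is needed
only for Claim~\ref{broken}, and it is automatic for Pride groups.

The main new step is Claim~\ref{broken}, which says that small bends in
a broken geodesic cannot accumulate when the segments come from a
fixed finite list. Xie \cite{Xie04,Xie05} had used the discreteness of
angles to build free groups from hyperbolic isometries whose endpoints
are exactly opposite. Our criterion tolerates an error, and so it can
be verified for random elements by means of a theorem of Izeki
\cite{Ize23}. Izeki's theorem and the ultralimit construction of
Claim~\ref{fg} were used for torsion groups by Hou, Izeki, Ji, Karlsson
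and Wu \cite{HIJKW}. The passage to midpoints in Claim~\ref{mid} is
borrowed from Kapovich, Leeb and Porti \cite{KLP14}.

\section{Proof of Theorem~\ref{geom}}

We use \cite{BH99} for standard facts. The space $X$ is complete, its
links are metric graphs of girth at least $2\pi$, and each geodesic
segment consists of finitely many straight pieces, each lying in a
simplex. We write $\angle$ for the Alexandrov angle. The geometric
dimension of $X$ \cite{Kle99} is at most $2$. The same bound therefore
holds for its ultralimits and for its telescopic dimension; see
\cite[Lemma 11.1]{Lyt05} and \cite[\S2]{CL10}. A {\it flat} is a convex
subset isometric to $\R^k$, where $0\leq k\leq2$.

Choose an integer $N\geq6$ such that all angles of triangles of $X$ are
multiples of $\delta=\pi/N$. We define the {\it type} of an oriented
geodesic segment from its first straight piece. If this piece lies in
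an edge, the type is $0$. Otherwise the piece lies in a unique
triangle, and the type is the distance from $\delta\Z$ of the angle
that it makes with a side of that triangle. The choice of side does
not matter, and types are preserved by~$H$.

\begin{claim}\label{broken}
Let $x_0,\dots,x_n$ be points of $X$, with consecutive points distinct,
such that the segments $[x_j,x_{j+1}]$ have at most $r$ different
types. Put $\eta=\delta/(2r)$, and suppose that
$\angle_{x_j}(x_{j-1},x_{j+1})>\pi-\eta$ for $0<j<n$. Then
$$
d(x_0,x_n)\geq\frac12\sum_{j=0}^{n-1}d(x_j,x_{j+1}).
$$
\end{claim}

\begin{proof}
Let $c_k$ be the broken geodesic through $x_0,\dots,x_k$. We show by
induction that $d(x_0,\cdot)$ increases along $c_k$ at a rate of at
least $1/2$. This is clear for $k=1$. Assume it for some $k<n$, so that
in particular $c_k$ is embedded. It is enough to prove that
\begin{equation}\label{theta}
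\theta:=\angle_{x_k}(x_0,x_{k-1})\leq\delta .
\end{equation}
Indeed, we then have
$\angle_{x_k}(x_0,x_{k+1})\geq\pi-\delta-\eta\geq3\pi/4$. Hence the
convex function $d(x_0,\cdot)$ on $[x_k,x_{k+1}]$ has initial
derivative at least $\cos(\pi/4)>1/2$.

We may assume that $\theta>0$. Then $x_k$ is an isolated point of
$c_k\cap[x_0,x_k]$. Let $y$ be the nearest other point of this
intersection to $x_k$. The part of $c_k$ from $y$ to $x_k$, followed by
$[x_k,y]$, is a simple closed curve $\gamma$. Let $x_i,\dots,x_{k-1}$
be the break points of $c_k$ lying strictly between $y$ and $x_k$.
There is at least one, because geodesics are unique.

Subdivide $X$ into smaller Euclidean triangles so that $\gamma$ is an
edge path with $y,x_i,\dots,x_k$ among its vertices. Let $D$ be a
reduced van Kampen diagram for $\gamma$ over the subdivision
\cite[Lemma 2.17]{MW02}. Since $\gamma$ is simple, $D$ is a topological
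disc. Give $D$ the induced piecewise Euclidean metric, and orient it so
that it lies to the left of $\gamma$. For a boundary vertex $v$, let
$\kappa(v)$ be $\pi$ minus the angle sum of $D$ at $v$.

As $D$ is reduced, the link of an interior vertex immerses into a link
of $X$, so its length is at least $2\pi$. The Gauss--Bonnet formula
gives
\begin{equation}\label{gb}
\sum_{v\in\partial D}\kappa(v)\geq2\pi .
\end{equation}
The angle sum at a boundary vertex is at least the angle in $X$ between
the two adjacent edges of $\gamma$. Therefore
\begin{equation}\label{corners}
\kappa(y)\leq\pi,\qquad \kappa(x_k)\leq\pi-\theta,\qquad
\kappa(x_j)<\eta\quad(i\leq j<k),
\end{equation}
and $\kappa(v)\leq0$ at all other boundary vertices.

Each triangle of $D$ maps isometrically into a unique triangle of the
original complex~$X$. Call a direction in it {\it special} if its image
makes an angle in $\delta\Z$ with the sides of that triangle. Suppose
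that two triangles of $D$ share an edge $e$, and lay them out side by
side in the plane. Then they have the same special directions. Indeed,
if $e$ maps into an edge of $X$, the direction of $e$ is special for
both. If not, then since $D$ is reduced the two triangles map to
opposite sides of the image of $e$, inside one triangle of $X$.

Define the {\it slope} of an edge of $\partial D$ to be the oriented
angle from a special direction to that edge, taken in $\R/\delta\Z$. By
the previous paragraph, the slope increases by $\kappa(v)$ as we pass a
vertex $v$ of $\partial D$. For $i\leq j\leq k-1$, let $t_j$ be the
slope of the edge leaving $x_j$. Up to sign, $t_j$ is the type of
$[x_j,x_{j+1}]$ modulo $\delta$. So the $t_j$ take at most $2r$ values
on a circle of length $\delta$, and some open arc of length $\eta$
contains none of them.

For $i\leq j<k-1$, let $\kappa_j$ be the sum of $\kappa(v)$ over the
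vertices after $x_j$, up to and including $x_{j+1}$. Then
$\kappa_j<\eta$. Choose a lift $s_i\in\R$ of $t_i$ and put
$s_{j+1}=s_j+\kappa_j$, so that $s_j$ is a lift of $t_j$ for each $j$.
The arc just found has a lift $(u,u+\eta)$ contained in
$[s_i,s_i+\delta]$. The sequence $(s_j)$ never enters this interval,
and it cannot jump over it from below. Hence $s_{k-1}\leq u$, and
$$
\sum_{j=i}^{k-2}\kappa_j=s_{k-1}-s_i\leq\delta-\eta .
$$
Together with (\ref{gb}) and (\ref{corners}), this yields
$2\pi\leq\pi+\eta+(\delta-\eta)+(\pi-\theta)$, which is
(\ref{theta}).
\end{proof}

Fix a point $o\in X$, and fix $\varepsilon>0$ with
$1-6\varepsilon>\cos(\delta/64)$.

\begin{claim}\label{mid}
Let $L>0$ and $g_1,\dots,g_4\in H$. Suppose that, for all $i\neq j$ and
all choices of signs,
$$
d(o,g_io)\leq(1+\varepsilon)L,\qquad
d(g_i^{\pm1}o,g_j^{\pm1}o)\geq(2-\varepsilon)L .
$$
Then $g_1g_2$ and $g_3g_4$ freely generate a free group whose orbit
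maps are quasi-isometric embeddings.
\end{claim}

\begin{proof}
Let $w$ be a reduced word of length $\ell\geq1$ in $g_1g_2$ and
$g_3g_4$. Spell it out as $h_1\cdots h_{2\ell}$ in the letters
$g_i^{\pm1}$. Consecutive letters have different indices, and there are
$16$ possibilities for a pair $(h_j,h_{j+1})$: four within a generator
or its inverse, and twelve at a junction. Put $y_j=h_1\cdots h_jo$, and
for $0\leq j<2\ell$ let $x_j$ be the midpoint of $[y_j,y_{j+1}]$. Up to
the action of $H$, the segment $[x_{j-1},x_j]$ depends only on
$(h_j,h_{j+1})$. So these segments have at most $16$ types.

Since $d(y_{j-1},y_{j+1})\geq(2-\varepsilon)L$, we have
$d(x_{j-1},x_j)\geq(1-2\varepsilon)L$. The other two sides of the
triangle $x_{j-1}y_jx_j$ have length at most $(1+\varepsilon)L/2$. Thus
its comparison angles at $x_{j-1}$ and $x_j$ have cosine at least
$$
\frac{(1-2\varepsilon)-(1+\varepsilon)/2}{(1+\varepsilon)/2}
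=\frac{1-5\varepsilon}{1+\varepsilon}\geq1-6\varepsilon .
$$
The corresponding angles in $X$ are therefore less than $\delta/64$. As
$\angle_{x_j}(y_j,y_{j+1})=\pi$, it follows that
$\angle_{x_j}(x_{j-1},x_{j+1})>\pi-\delta/32$ for $0<j<2\ell-1$.
Claim~\ref{broken} with $r=16$ now gives
$$
d(o,wo)\geq\tfrac12(2\ell-1)(1-2\varepsilon)L-(1+\varepsilon)L .
$$
Applying this to high powers of $w$ shows that $w\neq1$ in $H$, and the
claim follows.
\end{proof}

\begin{claim}\label{walk}
Let $\mu$ be the uniform measure on a finite symmetric generating set
of $H$. Suppose that $H$ fixes no point of $\partial X$ and preserves
no flat. Then, with probability tending to $1$ as $n\to\infty$, two
independent elements with law $\mu^{*2n}$ freely generate a free group
whose orbit maps are quasi-isometric embeddings.
\end{claim}

\begin{proof}
Let $w_n$ be the $\mu$-random walk. By the subadditive ergodic theorem,
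$d(o,w_no)/n$ converges almost surely to a constant $\lambda$, the rate
of escape. We use the following result \cite[Theorem A]{Ize23}. Let a
countable group act on a complete ${\rm CAT}(0)$ space of finite
telescopic dimension, with no fixed point at infinity. If a symmetric
generating probability measure with finite second moment has rate of
escape zero, then the group preserves a flat, possibly a point. In our
situation this gives $\lambda>0$.

Let $g_1,\dots,g_4$ be independent, each with law $\mu^{*n}$. Since
$\mu$ is symmetric, $g_i^{\pm1}g_j^{\pm1}$ has law $\mu^{*2n}$ whenever
$i\neq j$. So the finitely many inequalities of Claim~\ref{mid} hold
for $L=\lambda n$ with probability tending to $1$. The elements
$g_1g_2$ and $g_3g_4$ are independent with law $\mu^{*2n}$.
\end{proof}

We turn to groups that preserve a flat or fix a point at infinity.

\begin{claim}\label{gap}
There is $\varepsilon_0>0$ with the following property. If $S\subset H$
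and $x\in X$ satisfy $d(x,sx)<\varepsilon_0$ for all $s\in S$, then $S$
has a common fixed point.
\end{claim}

\begin{proof}
The barycentric coordinates of the barycentric subdivision of $X$ are
uniformly Lipschitz, and at each point one of them is at least $1/3$.
So for a suitable $\varepsilon_0$, independent of $x$, the
$\varepsilon_0$-ball about $x$ lies in the open star of some
barycentre~$v$. For $s\in S$, the point $sx$ lies in the open stars of
both $v$ and $sv$. These are barycentres of simplices of the same
dimension, so $sv=v$.
\end{proof}

Put $|h|=\inf_{x\in X}d(x,hx)$. By Claim~\ref{gap}, either $|h|=0$ or
$|h|\geq\varepsilon_0$. Call $H$ {\it elementary} if there are a
subgroup $H_0$ of index at most $12$ and a homomorphism
$\psi:H_0\to\R^2$ such that $\|\psi(h)\|=|h|$ for all $h\in H_0$, and
every finite subset of $\ker\psi$ has a common fixed point.

\begin{claim}\label{fg}
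If $H$ is finitely generated and does not satisfy {\rm(1)}, then $H$ is
elementary.
\end{claim}

\begin{proof}
By Claim~\ref{walk}, $H$ preserves a flat or fixes a point of
$\partial X$.

Suppose first that $H$ preserves a flat $E$. Projection onto $E$ is
equivariant and does not increase distances, so $|h|$ can be computed
in $E$. We show that the image $Q$ of $H$ in ${\rm Isom}(E)$ is
discrete. If $E$ is a line, its non-trivial translations in $Q$ have
length at least $\varepsilon_0$. If $E$ is a plane, then some open
neighbourhood in $E$ of a point $x$ lies in the interior of a triangle.
An element that moves $x$ sufficiently little preserves this triangle,
and its action on $E$ is determined by its action on the triangle. So
only finitely many elements of $Q$ move $x$ this little.

If $Q$ is finite, then $H$ fixes a point and we take $H_0=H$, $\psi=0$.
Otherwise the translations have index at most $12$ in $Q$. We let $H_0$
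be their preimage and $\psi(h)$ the translation vector of $h$.

Now suppose that $H$ fixes $\xi\in\partial X$. Let $c$ be a ray to
$\xi$, and let $Y$ be an ultralimit of the pointed spaces $(X,c(n))$.
Since $d(c(n),hc(n))$ is bounded for each $h$, the group $H$ acts on
$Y$. Every ray $c'$ to $\xi$ defines a line $t\mapsto(c'(n+t))_n$ in
$Y$, and these lines are parallel. The union $P$ of all lines parallel
to them is convex and $H$-invariant, and it splits as $\R\times T$
\cite[II.2.14]{BH99}. Each $h\in H$ acts as a translation by $\beta(h)$
on $\R$ and as an isometry on $T$. As $Y$ has dimension at most $2$,
the ${\rm CAT}(0)$ space $T$ has dimension at most $1$, so it is an
$\R$-tree. Displacements in $X$ and in $P$ are related in two ways.
\begin{itemize}
\item[(i)] For each $x\in X$ there is $p\in P$ with
$d(p,hp)\leq d(x,hx)$ for all $h\in H$. Take $p=(c'(n))_n$, where $c'$
is the ray from $x$ to $\xi$.
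\item[(ii)] If $p=(p_n)_n\in P$, then $d(p,hp)$ is the ultralimit of
$d(p_n,hp_n)$.
\end{itemize}

A finitely generated group acting on an $\R$-tree fixes a point or an
end, or preserves a line, or contains a free group of rank two acting
freely and properly discontinuously \cite[Theorem 2.7]{CM87}. Such a
free group is cocompact on its minimal subtree, so by (i) its orbit
maps to $X$ are quasi-isometric embeddings. This is excluded. Hence a
subgroup $H_0$ of index at most $2$ fixes a point or an end of $T$. In
the first case put $\chi=0$. In the second let $\chi:H_0\to\R$ be the
homomorphism recording the shift along a ray to the fixed end.

Each $h\in H_0$ moves every point of $T$ by at least $|\chi(h)|$.
Moreover, for any finite $S\subset H_0$, some point of $T$ is moved by
exactly $|\chi(h)|$ for all $h\in S$. Put $\psi=(\beta,\chi)$. Then (i)
and (ii) give $|h|=\|\psi(h)\|$. A finite subset of $\ker\psi$ fixes a
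point of $P$, so by (ii) and Claim~\ref{gap} it fixes a point of $X$.
\end{proof}

Now let $H$ be an arbitrary group that does not satisfy (1). For each
finite $S\subset H$, Claim~\ref{fg} provides a subgroup $H_S$ of index
at most $12$ in $\langle S\rangle$ and a homomorphism
$\psi_S:H_S\to\R^2$. On the collection of finite subsets of $H$, choose
an ultrafilter containing $\{S\mid S\supset S_0\}$ for every finite
$S_0$. Let $H_0$ consist of the elements that lie in $H_S$ for almost
all $S$, and put $\psi(h)=\lim_S\psi_S(h)$. The limit exists because
$\|\psi_S(h)\|=|h|$.

Among any $13$ elements of $H$, some two lie in the same coset of $H_S$
for almost all $S$. So $H_0$ is a subgroup of index at most $12$, and
$\psi$ is a homomorphism with $\|\psi(h)\|=|h|$. A finite subset of
$\ker\psi$ lies in $\ker\psi_S$ for almost all $S$, and so has a fixed
point. Thus $H$ is elementary.

Let $H_1$ be the normal core of $H_0$, and put
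$K=H_1\cap\ker\psi=\{h\in H_1\mid |h|=0\}$. This subgroup is normal in
$H$. The non-zero vectors in $\psi(H_1)$ have length at least
$\varepsilon_0$, so $H_1/K\cong\Z^k$ with $k\leq2$. Hence (2) holds.

Finally, if (1) and (2) both held, then $F\cap K$ would contain a
non-trivial element. That element would have bounded orbits, contrary
to (1). This proves Theorem~\ref{geom}.

\section{Proof of Theorem~\ref{thm}}\label{pride}

Let $G$ be a non-spherical Pride group. We first construct a complex on
which $G$ acts, by the method used for Artin groups in \cite{CD95}.

Let $C$ be the cone on the barycentric subdivision of $\G$. Denote the
cone point by $v$, and the other vertices by $v_i$ and $v_{ij}$. Give
each edge $vv_i$ length $1$. Make each triangle $vv_iv_{ij}$ Euclidean,
with angle $\pi/2$ at $v_i$ and angle $\pi/m_{ij}$ at $v_{ij}$. Assign
the group $G_{ij}$ to $v_{ij}$, the group $G_i$ to $v_i$ and to each
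edge $v_iv_{ij}$, and the trivial group to every other simplex. Since
$m_{ij}>1$, the maps $G_i\to G_{ij}$ are injective. So this is a simple
complex of groups, and its direct limit is $G$. The links in the local
developments are as follows.
\begin{itemize}
\item At $v$ the link is $\G$, and the edge $\{i,j\}$ has length
$\pi-2\pi/m_{ij}\geq\pi/2$. By non-sphericity, cycles with three edges
also have length at least $2\pi$.
\item At $v_i$ the link is a bipartite graph with edges of length
$\pi/2$.
\item At $v_{ij}$ the link is the coset graph of $G_i$ and $G_j$ in
$G_{ij}$, with edges of length $2\pi/m_{ij}$. A cycle with $\ell$ edges
gives an element of length $\ell$ in the kernel of $G_i*G_j\to G_{ij}$,
so $\ell\geq m_{ij}$.
\end{itemize}
All these links have girth at least $2\pi$, and $C$ is simply
connected. By \cite[Theorem II.12.28]{BH99}, the vertex and edge groups
embed in $G$ (as is known from \cite{Cor96}), and $G$ acts on a
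${\rm CAT}(0)$ complex $X$ with strict fundamental domain $C$ and with
the assigned stabilizers. Clearly $X$ is a rational triangle complex.

Triangles of $X$ have trivial stabilizers, and an element preserving a
simplex fixes it pointwise. So the fixed set of a non-trivial subgroup
is a convex subcomplex of the $1$-skeleton, and is a tree if it is
non-empty. The stabilizer in $G$ of any edge of such a tree is a
conjugate of a vertex group.

Apply Theorem~\ref{geom} to $H$. In case (1), no non-trivial element of
$F$ fixes a point, so $F$ is the required free subgroup. Suppose that
(2) holds. If $H$ fixes a point, we have (a). Assume that it does not,
so that $H$ is infinite. If $K$ is trivial, we have (b). Assume
therefore that $K$ is non-trivial.

Suppose that $\Fix(K)\neq\emptyset$. This is an $H$-invariant tree, on
which the finitely generated virtually abelian group $H/K$ acts without
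a fixed point. Hence $H$ preserves a line in it, and a subgroup $H_0$
of index at most $2$ acts non-trivially on this line by translations.
Let $\rho$ be a ray in the line.

Suppose instead that $\Fix(K)=\emptyset$. Choose a non-trivial $k\in K$
and a vertex $u$ of the tree $T=\Fix(k)$. For each finite $S\subset K$
containing $k$, the set $\Fix(S)$ is a non-empty subtree of $T$. Let
$p_S$ be its nearest vertex to $u$. If $S\subset S'$, then
$[u,p_S]\subset[u,p_{S'}]$. There is no largest such segment, since its
endpoint would be fixed by $K$. So the union of these segments is a ray
$\rho$, and each $\Fix(S)$ contains a subray of $\rho$. Since $K$ is
normal, each $\Fix(S)$ also contains a subray of $h\rho$, for every
$h\in H$. If $\rho$ and $h\rho$ defined different ends of $T$, then $K$
would fix the line joining these ends. Hence $\rho$ and $h\rho$ share a
subray. In this case put $H_0=H$.

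In both cases let $u_0,u_1,\dots$ be the consecutive vertices of
$\rho$. There is a homomorphism $\beta:H_0\to\Z$ such that
$hu_n=u_{n+\beta(h)}$ for each $h\in H_0$ and all sufficiently large
$n$. Let $A_n$ be the subgroup of $H_0$ that fixes all of
$u_n,u_{n+1},\dots$. Each $A_n$ is conjugate into a vertex group, and
$\ker\beta$ is the ascending union of the $A_n$.

If $\beta$ is trivial, then we are in the second case, so $H=H_0$ and
(d) holds. Otherwise choose $t\in H_0$ such that $b=\beta(t)$ is the
positive generator of $\beta(H_0)$. Choose $n$ with $tu_m=u_{m+b}$ for
all $m\geq n$. Then $t^jA_nt^{-j}=A_{n+jb}$ for $j\geq0$, and
$$
H_0=\Big(\bigcup_{j\geq0}t^jA_nt^{-j}\Big)\rtimes\langle t\rangle .
$$
This is the ascending HNN extension of $A_n$ along $g\mapsto t^{-1}gt$.
So (c) holds, and the proof of Theorem~\ref{thm} is complete.

\section{Applications}\label{appl}

Throughout this section $G$ is a non-spherical Pride group.

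\begin{corollary}\label{inherit}
Suppose that all subgroups of the vertex and edge groups satisfy the
Tits alternative. Then every finitely generated subgroup of $G$
satisfies it.

Suppose in addition that, for some $n$, every virtually soluble
subgroup of a vertex group has a soluble subgroup of index at most $n$
and derived length at most~$n$. (This holds if the vertex groups are
virtually soluble.) Then every subgroup of $G$ satisfies the Tits
alternative.
\end{corollary}

\begin{proof}
Let $U$ be an ascending union of groups $U_k$, each having a soluble
subgroup $V_k$ of index and derived length at most $n$. Then $U$ has
such a subgroup too, namely the set of elements lying in $V_k$ for
almost all $k$, with respect to a non-principal ultrafilter.

Let $H\leq G$ have no non-abelian free subgroup, and apply
Theorem~\ref{thm}. In cases (a) and (b), $H$ is virtually soluble. In
case (c), a subgroup of index at most $2$ has the form $U\rtimes\Z$,
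where $U$ is an ascending union of copies of one virtually soluble
group. So $U$ is virtually soluble, and its soluble radical $R$ is
characteristic and of finite index. Since $(U\rtimes\Z)/R$ is virtually
cyclic, $H$ is virtually soluble. In case (d), a finitely generated $H$
equals a term of the sequence. Under the additional hypothesis, the
first paragraph deals with any $H$ in case (d).
\end{proof}

The next two examples show that cases (c) and (d) are needed, and that
the hypotheses of Corollary~\ref{inherit} cannot simply be dropped. In
both, $I=\{1,2,3\}$, $m_{12}=m_{13}=4$ and $m_{23}=\infty$.

\begin{example}
Let $G_1=\bigoplus_{k\in\Z}\Alt(5)$. Let $G_2$ and $G_3$ have order $2$
and act on the indices by $k\mapsto-k$ and $k\mapsto1-k$, respectively.
Put $G_{1j}=G_1\rtimes G_j$. The vertex and edge groups are locally
finite, so their finitely generated subgroups satisfy the Tits
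alternative. But $G=G_1\rtimes D_\infty$ is finitely generated and
amenable, and it is not virtually soluble since it contains
$\Alt(5)\wr\Z$. It belongs only to case (c).
\end{example}

\begin{example}
Let $B_k=\Alt(k+4)$ for $k\geq1$, with the standard embeddings
$\iota:B_k\to B_{k+1}$. Put $G_1=*_kB_k$, and let
$G_2=\langle s\rangle$ and $G_3=\langle z\rangle$ be infinite cyclic.
For $b\in B_k$, impose the relation $sbs^{-1}=\iota(b)$ if $k$ is odd,
and $zbz^{-1}=\iota(b)$ if $k$ is even. Both edge groups are HNN
extensions of $G_1$, whence $m_{12}=m_{13}=4$. Eliminating every other
$B_k$ shows that each edge group is a free product of $\Z$ and finite
groups. By the Kurosh theorem, all their subgroups satisfy the Tits
alternative. In $G$, however, each $B_k$ is conjugate into $B_{k+1}$.
So $G$ contains an ascending union of conjugates of the $B_k$. This
subgroup is locally finite but not virtually soluble, and it belongs
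only to case (d).
\end{example}

When the vertex groups are small, nothing need be assumed about the
edge groups. The following is immediate from Theorem~\ref{thm}. Its
second part applies to the generalizations of Vinberg's groups with
periodic paired relations that are considered in \cite[\S3]{KW08}.

\begin{corollary}
Let $H\leq G$ have no non-abelian free subgroup, and suppose that $H$
is not conjugate into an edge group. If the vertex groups are finite,
then $H$ is virtually $\Z^k$ with $k\leq2$. If the vertex groups are
cyclic, then $H$ is virtually metabelian.
\end{corollary}

Finally, the free subgroups whose existence was proved in \cite{KW08}
turn out to be generic.

\begin{corollary}
Suppose that $G$ is finitely generated, that $|I|\geq4$, and that
$G\not\cong D_\infty\times D_\infty$. Let $\mu$ be the uniform measure
on a finite symmetric generating set. Then, with probability tending
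to $1$ as $n\to\infty$, two independent elements with law $\mu^{*2n}$
generate a free group of rank two that meets every conjugate of every
vertex group and edge group trivially.
\end{corollary}

\begin{proof}
We check the hypotheses of Claim~\ref{walk} for the complex $X$ of
Section~\ref{pride}. The group $G$ is generated by elements with fixed
points. If it fixed a point of $\partial X$, it would therefore
preserve a Busemann function. This function would be bounded, since
$X=GC$, and that is impossible.

Suppose that $G$ preserves a flat $E$. The function $f=d(\cdot,E)$ is
convex and $G$-invariant. For each non-trivial $g\in G_i$, the vertex
$v_i$ is the midpoint of $[v,gv]$. Hence $f(v_i)\leq f(v)$ for all $i$.

Assume that $f(v)=0$. Then $E$ contains all the edges $vv_i$, and these
make angles of at least $\pi/2$ with each other. So $|I|=4$ and the
edges form a right-angled cross in a plane. It follows that $\G$ is a
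$4$-cycle with $m_{ij}=4$ on each edge. For non-trivial $g\in G_i$, the
point $gv$ must be the reflection of $v$ through $v_i$ in $E$, so
$|G_i|=2$. Each edge group is then $\Z/2\times\Z/2$, and
$G\cong D_\infty\times D_\infty$, which is excluded.

Assume that $f(v)>0$, and let $w$ be the nearest point of $E$ to $v$.
Since $f(v_i)\leq f(v)$, convexity and the first variation formula give
$\angle_v(w,v_i)\leq\pi/2$ for all $i$. The link of $v$ is $\G$, with
edges of length at least $\pi/2$. So the direction of $w$ is a vertex
of $\G$, say $1$, and $m_{1j}=4$ for all $j\neq1$. By non-sphericity
$\G$ has no other edges. Thus $G$ is the free product of at least three
groups $G_{1j}$, amalgamated over their common proper subgroup $G_1$.
Hence $G$ contains a non-abelian free group acting freely on the
Bass--Serre tree. This free group meets the point stabilizers of $X$
trivially, so it acts faithfully on $E$. That is impossible, because
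${\rm Isom}(E)$ is soluble.
\end{proof}

\end{document}
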